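# A short proof of the time-delay theorem for KPP fronts across a semipermeable barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Wang recently proved that a KPP front crossing a semipermeable barrier converges to a single minimal-speed wave in the Bramson frame, and determined how the resulting delay depends on the resistance. We give a short proof of all four of the main theorems of that paper, under the same hypotheses. The long-time estimates come from one moment identity and one heat-kernel inequality, on half-lines moving at the constant speed 2. We use no self-similar variables, no energy method, and no previous theorem on the position of KPP fronts. The proof also gives an error rate in the strong-barrier expansion.

## 1. Introduction

### 1.1. The theorem

For a resistance $\beta\in[0,\infty)$, let $u=u^\beta$ solve
$$
u_t=u_{xx}+f(u)\quad(x\ne0),\qquad [u_x]=0,\quad [u]=\beta u_x(t,0),\qquad u(0,\cdot)=u_0, \tag{1}
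$$
where $[u]=u(t,0^+)-u(t,0^-)$. Throughout,
$$
f\in C^2([0,1]),\quad f(0)=f(1)=0,\quad f'(0)=1,\quad f'(1)<0,\quad 0<f(s)\le s\ \ (0<s<1).
$$
The datum $u_0:\mathbb R\to[0,1]$ is measurable, equals $1$ on $(-\infty,x_0]$ and vanishes on $[x_1,\infty)$, where $x_0<x_1<0$.

Let $U$ be the strictly decreasing solution of $U''+2U'+f(U)=0$ with $U(-\infty)=1$, $U(0)=\frac12$ and $U(+\infty)=0$. It is classical that $U$ exists and that $e^zU(z)=A_*z+O(1)$ as $z\to+\infty$, with $A_*>0$; see [1, 5]. Put
$$
m(t)=2t-\tfrac32\log t,\qquad T^\beta_\eta(R)=\inf\{t>0:u^\beta(t,R)\ge\eta\}.
$$
Let $p_N$ solve $p_t=p_{xx}+f(p)$ on $x>0$, with $p_x(t,0)=0$ and $p(0,x)=u_0(-x)$. Set
$$
h(t)=p_N(t,0),\qquad I=\int_0^\infty e^{-2t}h(t)\,dt>0 .
$$

**Theorem.**

**(A) Phase and delay.** For each $\beta\ge0$ there is a unique $\xi_\beta\in\mathbb R$ such that
$$
\sup_{x\ge0}|u^\beta(t,x)-U(x-m(t)-\xi_\beta)|\to0\qquad(t\to\infty), \tag{2}
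$$
where the right-hand trace is used at $x=0$. Put $\alpha_\beta=A_*e^{\xi_\beta}$. For every $\eta\in(0,1)$,
$$
\tau_\beta:=\lim_{R\to\infty}\big(T^\beta_\eta(R)-T^0_\eta(R)\big)=\frac{\xi_0-\xi_\beta}2=\frac12\log\frac{\alpha_0}{\alpha_\beta}. \tag{3}
$$
Both $\alpha_\beta$ and $\tau_\beta$ are continuous on $[0,\infty)$, and $\tau_0=0$.

**(B) Monotonicity.** If $f$ is concave, then $\alpha_\beta$ is strictly decreasing and $\tau_\beta$ is strictly increasing.

**(C) Weak barriers.** Let $f$ be concave. As $\beta\downarrow0$, the quotient $(u^\beta-u^0)/\beta$ converges in $L^\infty(\mathbb R\setminus\{0\})$, uniformly for bounded $t$, to a solution of
$$
w_t=w_{xx}+f'(u^0)w\quad(x\ne0),\qquad [w]=u^0_x(t,0),\quad [w_x]=0,\qquad w(0,\cdot)=0. \tag{4}
$$
The right derivative $\dot\alpha_0$ of $\alpha_\beta$ at $0$ exists, and
$$
\tau_\beta=K\beta+o(\beta),\qquad K=-\frac{\dot\alpha_0}{2\alpha_0}>\frac14 .
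$$
For every $0<\theta<\frac12$,
$$
\dot\alpha_0=\lim_{t\to\infty}t^{-\theta}e^{t^\theta}w(t,m(t)+t^\theta). \tag{5}
$$

**(D) Strong barriers.** Without any concavity assumption, as $\beta\to\infty$,
$$
\alpha_\beta=\frac{I}{\sqrt\pi\,\beta}\big(\log\beta+O(\log\log\beta)\big),
$$
and hence
$$
\tau_\beta=\frac12\log\beta-\frac12\log\log\beta+\frac12\log\frac{\sqrt\pi\,\alpha_0}{I}+O\Big(\frac{\log\log\beta}{\log\beta}\Big).
$$

### 1.2. Previous results and what is new

Parts (A)–(D) are Theorems 1.1–1.4 of Wang [12], which contains the only previous proof known to us. There, (5) is proved for $\theta<\frac13$, and the error in the last formula is $o(1)$. The sequel [13] develops the same methods in higher dimensions.

Without a barrier, (2) goes back to Bramson [4]. Hamel, Nolen, Roquejoffre and Ryzhik [5] gave a PDE proof up to a bounded shift. Nolen, Roquejoffre and Ryzhik [11] obtained a single shift for the logistic equation, by an argument that extends to $f'\le1$. They analyse the solution in self-similar variables and match it to the wave at distance $t^\gamma$ from the front, and [12] follows this scheme. Mytnik, Roquejoffre and Ryzhik [10] computed the shift for small initial data.

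Apart from the two refinements just mentioned, our contribution is the proof. The function $v=e^yu(t,2t+y)$ is a subsolution of the heat equation and is at most $e^{-L}$ on the line $y=-L$. We fix the final time first and then choose the *constant* $L$. The explicit Dirichlet kernel then gives the exact tail coefficient at *bounded* distance from the front, so no intermediate matching region is needed. The table shows what this replaces.

| Step | In [12] | Here |
|---|---|---|
| Amplitude | Gaussian-weighted semigroup estimates in self-similar variables, with two moving cutoffs | $-B\omega M\le M'\le B\omega$ for one moment $M$, with $\omega\in L^1$ |
| Convergence | Auxiliary problems and a renormalized energy on an expanding interval | One Duhamel estimate and a short sliding argument |
| Strict inequalities | A special subsolution with a time change | The same inequality for $M$ |
| Weak barriers | Uniform exponential decay of the flux and of its time derivative | One explicit supersolution |
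| Strong barriers | The small-data theorem of [10] and an approximate adjoint | The moment identity with $L=\log\beta\pm5\log\log\beta$ |

Several ingredients have precedents.

- The first moment is the analogue of the derivative martingale [7], and it is used in [5, 10, 11, 12].
- Treating the nonlinearity ahead of $x=2t$ as a time-integrable potential comes from [5].
- Straight barriers depending on the final time are familiar from branching Brownian motion. Hu [6] uses one, together with moment balances, for upper bounds on lattices.
- Lemma 5 is a simple case of the Liouville theorems in [2, 5]. We prove it by the sliding method [3].
- From [12] we keep the finite-time ideas: reflection, the cooperative system (18), the splitting of $w$ that produces $\frac14$, and comparison with $p_N$. Everything we need from them is proved below.

Besides the stated facts about $U$, we assume only standard parabolic theory [9]: well-posedness, maximum principles, Hopf's lemma, Harnack's inequality and Schauder estimates.

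## 2. The interface

Let $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. The heat kernel for the interface conditions in (1) is (see [8, 12])
$$
P_\beta(t,x,y)=G_t(x-y)+\operatorname{sgn}(xy)\int_0^\infty e^{-\rho}\Big[G_t(|x|+|y|)-G_t\big(|x|+|y|+\tfrac{\beta\rho}2\big)\Big]d\rho .
$$
Indeed, it acts on even functions as the Neumann kernel, and on odd functions as the kernel for the boundary condition $\varphi=\frac\beta2\varphi_x$. It is positive and has mass one, so the comparison principle holds. As usual, $u$ is the solution of
$$
u(t)=P_\beta(t)u_0+\int_0^tP_\beta(t-s)f(u(s))\,ds. \tag{6}
$$
For $t>0$ it satisfies $0<u\le1$ and is classical up to each side of the interface.

For $x\ge0$ put $p(t,x)=u(t,-x)$ and $q(t,x)=u(t,x)$, and let $j(t)=-u_x(t,0)$. We add a subscript $\beta$ when needed. The interface conditions read
$$
p_x=-q_x=j,\qquad p-q=\beta j\qquad\text{at }x=0. \tag{7}
$$

**Lemma 1.**

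(a) We have $\|P_\beta(t)-P_\gamma(t)\|_{L^\infty\to L^\infty}\le|\beta-\gamma|\,t^{-1/2}$. Also $\|u^\beta(t)-u^\gamma(t)\|_\infty\le C_T|\beta-\gamma|\sqrt t$ for $t\le T$.

(b) The functions $q$ and $q_x$ are bounded for bounded $t$, and tend to $0$ uniformly as $t\downarrow0$.

(c) For $t>0$ we have $p\ge q$, $j>0$ and $q_x\le0$.

*Proof.* (a) Differentiating the kernel gives $\int_{|y|\ge d}|\partial_\beta P_\beta|\,dy\le G_t(d)$ for $d\ge0$. The case $d=0$ gives the first claim. For the second, subtract two copies of (6), use $d=|x_1|$ for the initial term, and apply Gronwall's inequality.

(b) We have $\int|\partial_xP_\beta|\,dy\le Ct^{-1/2}$. For $y<0<x$ the kernel equals $\int_0^\infty e^{-\rho}G_t(x+|y|+\beta\rho/2)\,d\rho$. Hence (6) gives $|q_x|\le G_t(x_1)+C\sqrt t$ and $q\le\int_{|x_1|}^\infty G_t+t$.

(c) The function $D=p-q$ solves a linear heat equation with bounded potential, with $D=\frac\beta2D_x$ at $x=0$. Its datum is nonnegative and nonzero, so $D>0$ for $t,x>0$. If $D(t,0)>0$, then $j>0$ by (7). Otherwise Hopf's lemma gives $2j=D_x(t,0)>0$. Finally, $q_x$ solves the linearized equation with zero datum and boundary value $-j$, so $q_x\le0$. ∎

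## 3. The first moment

We use two elementary facts:
$$
e^{x-t}G_t(x)=G_t(x-2t),\qquad 2t\le\int_0^\infty xG_t(x-2t)\,dx\le2t+1. \tag{8}
$$
The second follows from $x\le x_+\le x+e^{-x}$.

The Dirichlet heat kernel of the half-line is $\Gamma_t(z,\zeta)=G_t(z-\zeta)-G_t(z+\zeta)$. It equals both $G_t(z+\zeta)(e^{z\zeta/t}-1)$ and $G_t(z-\zeta)(1-e^{-z\zeta/t})$, and its time integral is the Green function. Therefore
$$
\frac{z\zeta}{t}G_t(z+\zeta)\le\Gamma_t(z,\zeta)\le\frac{z\zeta}{2\sqrt\pi\,t^{3/2}},\qquad\int_0^\infty\Gamma_t(z,\zeta)\,dt=\min(z,\zeta). \tag{9}
$$

The next definition lets us treat $q_\beta$, differences of solutions and difference quotients together. Call a continuous function $W\ge0$ on $[0,\infty)^2$ **admissible** if it is bounded for bounded $t$ and
$$
W_t=W_{xx}+(1-V)W\quad(t,x>0),\qquad W(0,\cdot)=0,\qquad W(t,0)\le Ae^t,
$$
for a constant $A$ and a bounded continuous $V\ge0$. In the coordinate $y=x-2t$, the function
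$$
v(t,y)=e^yW(t,2t+y)\qquad\text{solves}\qquad v_t=v_{yy}-Vv .
$$
For a constant $L\ge0$, the half-line $y>-L$ lies in $\{x>0\}$ from time $L/2$ on. For $t\ge L/2$ and $L/2\le S<T$, define
$$
M_L(t)=\int_0^\infty z\,v(t,z-L)\,dz,\qquad H(z)=\int_0^\infty\Gamma_{T-S}(z,\zeta)\,v(S,\zeta-L)\,d\zeta .
$$
We write $M=M_0$.

**Lemma 2.** Let $W$ be admissible. Then, with absolute constants $C$,
$$
v\le CA(1+t)^{-1/2},\qquad v\le2AG_t(y)\quad(y\ge0),\qquad M_L(L/2)\le2A(L+1), \tag{10}
$$
$$
M_L'(t)=v(t,-L)-\int_0^\infty z\,(Vv)(t,z-L)\,dz, \tag{11}
$$
and, for $z\ge0$,
$$
v(T,z-L)\le\sup_{S\le t\le T}v(t,-L)+H(z),\qquad H(z)\le\frac{z\,M_L(S)}{2\sqrt\pi\,(T-S)^{3/2}}. \tag{12}
$$
Moreover, for $L\ge1$, $T>0$ and $y\ge-\min(L,2T)$,
$$
v(T,y)\le\sup_{L/2\le t\le T}v(t,-L)+\frac{CAL(L+|y|)}{(1+T)^{3/2}}, \tag{13}
$$
where an empty supremum is $0$.

*Proof.* The function $2Ae^t\int_0^\infty G_t(x+\rho)\,d\rho$ solves the equation with $V=0$ and boundary value $Ae^t$, so it dominates $W$. By (8) this means
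$$
v(t,y)\le2A\int_0^\infty e^{-\rho}G_t(y+\rho)\,d\rho .
$$
This gives the first two bounds in (10), and the third follows with (8).

For (11), multiply the equation by $z=y+L$ and integrate by parts twice. The Gaussian bound in (10) lets us remove a cutoff at infinity. The inequalities (12) are the maximum principle and (9).

If $T\ge L$, then (13) follows from (12) with $S=L/2$ and the last bound in (10). If $T<L$, it follows from the first bound in (10). ∎

Put $\omega(t)=(1+t)^{-3/2}\log^2(2+t)$, which is integrable. Call an admissible $W$ **tame** if, for some constant $B$ and all $t>0$,
$$
v(t,0)\le B\omega(t)\qquad\text{and}\qquad V\le B\omega(t)\ \text{ on }y\ge0 .
$$

The solution $q_\beta$ is admissible with $A=1$ and $V=1-f(q_\beta)/q_\beta\le Cq_\beta$. Since $q_\beta\le1$, we have $v(t,-L)\le e^{-L}$. Taking $L=3\log(2+T)$ in (13) gives
$$
q_\beta(T,2T+y)\le C(1+y)e^{-y}\omega(T)\le C\omega(T)\qquad(y\ge0). \tag{14}
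$$
Hence **$q_\beta$ is tame, with constants independent of $\beta$.**

**Lemma 3.** Let $W$ be tame.

(a) The limit $\alpha[W]=\frac1{2\sqrt\pi}\lim_{t\to\infty}M(t)$ exists and is finite. It is positive unless $W\equiv0$.

(b) If $W_n\to W$ pointwise and the $W_n$ are tame with common constants $A,B$, then $\alpha[W_n]\to\alpha[W]$.

(c) As $t\to\infty$, $\int_{-L}^\infty v(t,y)\,dy=O(t^{-1/4})$ uniformly for $0\le L\le t^{1/4}$. Consequently $M_L(t)\to2\sqrt\pi\,\alpha[W]$ whenever $L=O(\log t)$.

(d) Let $S=T/\log^2T$ and $0\le L\le\frac32\log T$, and fix $0<\theta<\frac12$. As $T\to\infty$, uniformly in $z$,
$$
T^{3/2}H(z)\le(\alpha[W]+o(1))z\quad(z\ge0),\qquad T^{3/2}H(z)=(\alpha[W]+o(1))z\quad(0\le z\le T^\theta).
$$

*Proof.* (a) We have $M(0)=0$, and (11) gives
$$
-B\omega M\le M'\le B\omega .
$$
Thus $M\le B\int_0^\infty\omega$ and $|M'|\le C_B\,\omega$. So $M$ converges, at a rate depending only on $B$. If $W\not\equiv0$, the strong maximum principle gives $M(t)>0$ for some $t$. Since $M(t)\exp(B\int_0^t\omega)$ is nondecreasing, the limit is positive.

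(b) For fixed $t$ the moments converge, by (10) and dominated convergence. Their convergence as $t\to\infty$ is uniform in $n$.

(c) Split the integral at $y=t^{1/4}$. By (10), it is at most $CAt^{-1/4}+t^{-1/4}M(t)$. Then use $0\le M_L-M\le L\int_{-L}^\infty v\,dy$.

(d) The upper bound follows from (12) and (c). For the lower bound, put $\zeta_T=\sqrt T/\log^{1/4}T$. By the Gaussian bound in (10), the range $\zeta>\zeta_T$ contributes $O\big(\sqrt S\exp(-\frac1{16}\log^{3/2}T)\big)=o(1)$ to $M_L(S)$. For $\zeta\le\zeta_T$ and $z\le T^\theta$, (9) gives
$$
T^{3/2}\Gamma_{T-S}(z,\zeta)\ge(1-o(1))\frac{z\zeta}{2\sqrt\pi}.
$$
Integrate against $v(S,\zeta-L)$ and use (c). ∎

## 4. Proof of (A)

Define $\alpha_\beta=\alpha[q_\beta]$, that is,
$$
\alpha_\beta=\frac1{2\sqrt\pi}\lim_{t\to\infty}\int_0^\infty ye^y\,u^\beta(t,2t+y)\,dy,
$$
and put $\xi_\beta=\log(\alpha_\beta/A_*)$. By Lemmas 1(a) and 3(a, b), $\alpha_\beta$ is positive and continuous in $\beta$. It remains to prove (2) and (3). We fix $\beta$ and drop it from the notation.

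**Lemma 4.** There is a constant $C$ such that, as $T\to\infty$,
$$
e^zq(T,m(T)+z)\le1+(\alpha+o(1))z\qquad\text{uniformly for }z\ge0, \tag{15}
$$
$$
e^zq(T,m(T)+z)\ge\alpha z-C-o(1)\qquad\text{for each fixed }z\ge0. \tag{16}
$$

*Proof.* Take $L=\frac32\log T$ and $S=T/\log^2T$. Then
$$
e^zq(T,m(T)+z)=T^{3/2}v(T,z-L),\qquad v(t,-L)\le e^{-L}=T^{-3/2}.
$$
So (15) follows from (12) and Lemma 3(d).

For (16), apply Duhamel's formula on $y>-L$ and discard the nonnegative boundary term:
$$
v(T,z-L)\ge H(z)-\int_S^T\!\!\int_0^\infty\Gamma_{T-s}(z,\zeta)\,(Vv)(s,\zeta-L)\,d\zeta\,ds. \tag{17}
$$
At time $s$, the point $y=\zeta-L$ is $x=m(s)+\zeta'$, where $\zeta'=\zeta-\frac32\log(T/s)$. We have $Vv\le Ce^yq^2=Cs^{-3/2}e^{\zeta'}q^2$. Using $q\le1$ for $\zeta'\le0$, and (15) at time $s$ for $\zeta'\ge0$, we get
$$
(Vv)(s,\zeta-L)\le Cs^{-3/2}e^{-|\zeta'|/2}.
$$

For $s\le T/2$, use $\Gamma_{T-s}\le Cz\zeta T^{-3/2}$ and $\int_0^\infty\zeta e^{-|\zeta'|/2}d\zeta\le C\log T$. These times contribute at most $CzT^{-3/2}S^{-1/2}\log T=o(T^{-3/2})$ to the double integral in (17).

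For $s\ge T/2$ we have $Vv\le CT^{-3/2}e^{-\zeta/2}$. Integrate first in $s$, using the last identity in (9). These times contribute at most $CT^{-3/2}\int_0^\infty\zeta e^{-\zeta/2}d\zeta$, with $C$ independent of $z$.

Since $T^{3/2}H(z)\to\alpha z$ by Lemma 3(d), (16) follows. ∎

**Lemma 5.** Given $\alpha>0$, there is at most one solution $Q:\mathbb R^2\to[0,1]$ of $Q_t=Q_{zz}+2Q_z+f(Q)$ that is nonincreasing in $z$ and satisfies
$$
\sup_{t\in\mathbb R,\ z\ge0}|e^zQ(t,z)-\alpha z|<\infty .
$$

*Proof.* Let $Q_1,Q_2$ be two such solutions. Put $d_s(t,z)=Q_1(t,z+s)-Q_2(t,z)$, which is nonincreasing in $s$.

*On the right.* For $\sigma>0$ and $z\ge0$ we have $e^zd_\sigma=-\alpha(1-e^{-\sigma})z+O(1)$. So there is $R_\sigma>0$ such that $d_s\le-e^{-z}$ whenever $s\ge\sigma$ and $z\ge R_\sigma$.

*On the left.* By the hypotheses, $Q_2$ has a positive lower bound on every half-plane $z\le z_0$. Any limit of translates $Q_2(\cdot+t_n,\cdot+z_n)$ with $z_n\to-\infty$ is therefore an entire solution with positive infimum. It equals $1$, by comparison with the ODE $\dot\varphi=f(\varphi)$ started arbitrarily far in the past. Hence there are $R,\mu>0$ such that $f'\le-\mu$ on $[Q_2(t,z),1]$ for all $t$ and all $z\le-R$.

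In that region, $(\partial_t-\partial_{zz}-2\partial_z+\mu)d_s\le0$ wherever $d_s>0$. If $d_s\le0$ on $z=-R$, the maximum principle gives $d_s\le e^{-\mu(t-t_0)}$ on $z\le-R$ for every $t_0<t$. So $d_s\le0$ there.

*Sliding.* We have shown that, for $s\ge\sigma$, the inequality $d_s\le0$ holds everywhere once it holds on the strip $\Omega_\sigma=\mathbb R\times[-R,R_\sigma]$. It holds on $\Omega_1$ for large $s$, since $\inf_{\Omega_1}Q_2>0$ and $Q_1\to0$ uniformly as $z\to+\infty$. Let $s_*$ be the infimum of the $s>0$ for which $d_s\le0$ everywhere.

Suppose $s_*>0$, and take $\sigma=s_*/2$. The function $-d_{s_*}\ge0$ solves a linear parabolic equation with bounded coefficients, and is at least $e^{-R_\sigma}$ on the whole line $z=R_\sigma$. By Harnack's inequality it has a positive lower bound on $\Omega_\sigma$. Since $\partial_zQ_1$ is bounded, $d_s\le0$ on $\Omega_\sigma$ for some $s\in(\sigma,s_*)$. This contradicts the definition of $s_*$.

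Thus $s_*=0$ and $Q_1\le Q_2$. By symmetry, $Q_1=Q_2$. ∎

**Convergence.** Let $T_n\to\infty$. Since $m'\to2$, interior estimates show that a subsequence of $q(T_n+t,m(T_n+t)+z)$ converges locally uniformly to an entire solution $Q$ of the equation in Lemma 5. By Lemmas 1(c) and 4, $Q$ satisfies the hypotheses of Lemma 5. So does $U(z-\xi)$, because $A_*e^\xi=\alpha$.

Hence $q(T,m(T)+z)\to U(z-\xi)$ locally uniformly. Both functions are nonincreasing with values in $[0,1]$, and $U$ has limits $1$ and $0$. The convergence is therefore uniform on $z\ge-m(T)$, which is (2). The phase is unique because $U$ is strictly decreasing.

**Arrival times.** Let $T=T_\eta^\beta(R)$. It is finite, because $q(t,R)\to1$ by (2). It tends to infinity with $R$, because $q\le Ce^{2t-x}$ by (10). By continuity $q(T,R)=\eta$, so (2) gives $U(R-m(T)-\xi_\beta)\to\eta$. Equivalently,
$$
m(T^\beta_\eta(R))=R-\xi_\beta-U^{-1}(\eta)+o(1).
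$$
Subtract the same identity for $\beta=0$, and use the mean value theorem and $m'\to2$. This gives (3) and proves (A). ∎

## 5. Proof of (B)

Let $f$ be concave and let $0\le\beta<\gamma$. Write
$$
f[s,s']=\int_0^1f'(\rho s+(1-\rho)s')\,d\rho .
$$
This divided difference is nonincreasing in both arguments, and $0\le1-f[s,s']\le C\max(s,s')$. Define $r,k,a,b$ by
$$
r+k=q_\beta-q_\gamma,\qquad r-k=p_\beta-p_\gamma,\qquad a+b=f[q_\beta,q_\gamma],\qquad a-b=f[p_\beta,p_\gamma].
$$
Since $p\ge q$, we have $b\ge0$. By (1) and (7), the pair $(r,k)$ has zero initial data and solves
$$
\begin{aligned}
r_t&=r_{xx}+ar+bk,&\qquad r_x(t,0)&=0,\\
k_t&=k_{xx}+ak+br,&\qquad\big(k-\tfrac\gamma2k_x\big)(t,0)&=\tfrac{\gamma-\beta}2\,j_\beta(t)>0 .
\end{aligned} \tag{18}
$$
The maximum principle for cooperative systems gives $r,k\ge0$, and the last boundary condition gives $k\not\equiv0$.

Thus $W=q_\beta-q_\gamma$ is nonzero and $0\le W\le q_\beta$. It is admissible with $V=1-f[q_\beta,q_\gamma]\le Cq_\beta$, so it is tame by (14). Lemma 3(a) gives $\alpha_\beta-\alpha_\gamma=\alpha[W]>0$, and (3) gives $\tau_\beta<\tau_\gamma$. ∎

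## 6. Proof of (C)

Let $f$ be concave. For $0<\beta\le1$ put $w_\beta=(u^\beta-u^0)/\beta$ and $c_\beta=f[u^\beta,u^0]\le1$. Put also $c_0=f'(u^0)$.

**Step 1: the first variation.** The function $u^0$, extended by zero to $t<0$, solves the equation on $\mathbb R\times(x_1,\infty)$. Interior Schauder estimates for $u^0$ and $u^0_x$ show that $j_0$ and $j_0'$ are bounded and Hölder continuous, with $j_0(0)=0$.

Away from $x=0$ we have $\partial_tw_\beta=\partial_{xx}w_\beta+c_\beta w_\beta$. At the interface,
$$
[\partial_xw_\beta]=0,\qquad[w_\beta]-\beta\,\partial_xw_\beta(t,0)=-j_0(t).
$$
The inhomogeneity $-j_0$ does not depend on $\beta$, and $\tilde w_\beta=w_\beta+\frac12j_0(t)\operatorname{sgn}x$ satisfies the interface conditions in (1). Hence
$$
\tilde w_\beta(t)=\int_0^tP_\beta(t-s)\big(c_\beta\tilde w_\beta+F_\beta\big)(s)\,ds,\qquad F_\beta=\tfrac12(j_0'-c_\beta j_0)\operatorname{sgn}x. \tag{19}
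$$
Define $\tilde w_0$ by the linear Volterra equation (19) with $\beta=0$, and let $w=w_0=\tilde w_0-\frac12j_0\operatorname{sgn}x$. As the heat potential of a bounded function, $\tilde w_0$ is $C^1$ in $x$. So $w$ solves (4).

Since $c_\beta\le1$ and $|F_\beta|\le C$, comparison gives $|\tilde w_\beta|\le C(e^t-1)$. Thus
$$
|w_\beta|\le Ce^t\qquad(0\le\beta\le1). \tag{20}
$$
By Lemma 1(a), $|c_\beta-c_0|\le C_T\beta$ for $t\le T$, and $\|P_\beta(t)-P_0(t)\|\le\beta t^{-1/2}$. Subtracting two copies of (19) and applying Gronwall's inequality gives $\|w_\beta(t)-w(t)\|_\infty\le C_T\beta$ for $t\le T$.

**Step 2: differentiating the amplitude.** Let $Y_\beta=-w_\beta$ on $x\ge0$. By Section 5 and (20), $Y_\beta$ is admissible, with $A$ independent of $\beta$ and $V=1-c_\beta\le Cq_0$. In view of (14), uniform tameness requires only a bound on $v(t,0)$, where $v$ is now associated with $Y_\beta$.

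We have $q_0\ge q_\beta\ge q_1$. By (2) for resistance $1$, and since $f'(1)<0$, there are $R,t_0\ge1$ independent of $\beta$ such that
$$
c_\beta\le0\qquad\text{for }t\ge t_0,\quad0\le x\le m(t)-R .
$$
We claim that
$$
\Psi=\min\{t^{3/2}+e^{t-x},\ e^{2t-R-x}\}
$$
is a supersolution of $\partial_t-\partial_{xx}-c_\beta$ for $t>t_0$, $x>0$. The second function is a supersolution everywhere, because $c_\beta\le1$. The first is a supersolution where $c_\beta\le0$, and it can attain the minimum only where $x<m(t)-R$.

Also $\Psi\ge e^{t-R-x}$. On the other hand, $Y_\beta\le Ce^{t-x}$ when $x=0$ or $t\le t_0$, by (20) and (10). Comparison gives $Y_\beta\le C\Psi$ for $t\ge t_0$, and so $Y_\beta\le C(t^{3/2}+e^{t-x})$ for all $t$. Therefore
$$
\sup_{L/2\le t\le T}v(t,-L)\le C\big(T^{3/2}e^{-L}+e^{-L/2}\big).
$$
Now (13) with $L=3\log(2+T)$ gives $v(T,0)\le C\omega(T)$.

So the $Y_\beta$ and their limit $Y_0=-w$ are tame with common constants. By Lemma 3(b),
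$$
\frac{\alpha_0-\alpha_\beta}\beta=\alpha[Y_\beta]\to\alpha[Y_0].
$$
Thus $\dot\alpha_0=-\alpha[Y_0]$, and (3) gives $\tau_\beta=K\beta+o(\beta)$ with $K=-\dot\alpha_0/(2\alpha_0)$.

**Step 3: formula (5).** Take $W=Y_0$, $L=0$ and $S=T/\log^2T$. Tameness and the maximum principle on $y>0$ give
$$
e^{-B\int_S^T\omega}H(y)\le v(T,y)\le H(y)+O(T^{-3/2}\log^5T).
$$
At $y=T^\theta-\frac32\log T$ we have $T^{3/2}v(T,y)=e^{T^\theta}Y_0(T,m(T)+T^\theta)$. So (5) follows from Lemma 3(d).

**Step 4: $K>\frac14$.** For $x\ge0$, now define $r,k$ by $r\pm k=-w(t,\pm x)$. These are the limits of $\beta^{-1}$ times the functions of Section 5 for the resistances $0$ and $\beta$, so $r,k\ge0$. By (4), they solve the differential equations in (18) with $a+b=f'(q_0)$ and $a-b=f'(p_0)$, and
$$
r_x(t,0)=0,\qquad k(t,0)=\tfrac12j_0(t)>0 .
$$
By the strong maximum principle, $k>0$ for $t>0$. As $x\to\infty$ we have $q_0\to0$ and $p_0(t,x)\ge(G_t*u_0)(-x)\to1$, so $b\to\frac12(1-f'(1))>0$. Hence $bk\not\equiv0$, which forces $r\not\equiv0$. The strong maximum principle and Hopf's lemma now give $r(t,0)>0$ for large $t$.

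The function $X=-\frac12\partial_xq_0\ge0$ solves the same equation as $Y_0$, with zero datum and boundary value $k(t,0)$. So $Z=Y_0-X$ has boundary value $r(t,0)$. Therefore $0\le Z\le Y_0$, and $Z$ is tame and nonzero. Integration by parts and Lemma 3(c) give
$$
\int_0^\infty ye^yX(t,2t+y)\,dy=\frac12\int_0^\infty(1+y)e^yq_0(t,2t+y)\,dy\to\sqrt\pi\,\alpha_0 .
$$
By Lemma 3(a), $0<\alpha[Z]=-\dot\alpha_0-\alpha_0/2$. This says that $K>\frac14$. ∎

## 7. Proof of (D)

Concavity is no longer assumed. Put $\varepsilon=1/\beta$ and $\ell=\log\beta$, with $\beta$ large. Let $v$, $V$ and $M_L$ be associated with $q=q_\beta$. All constants are independent of $\beta$.

**Step 1: the initial moment.** By (7), $0\le j\le\varepsilon$. For $\lambda\ge1$, the solution of $\varphi_t=\varphi_{xx}+\lambda\varphi$ with zero datum and $-\varphi_x(t,0)=j$ is
$$
\varphi_\lambda(t,x)=2\int_0^te^{\lambda(t-s)}G_{t-s}(x)j(s)\,ds\le C\varepsilon e^{\lambda t}.
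$$
Both $q$ and $p_N-p$ have zero datum and incoming flux $j$. With $\Lambda=\|f'\|_\infty\ge1$, comparison gives $q\le\varphi_1$ and $0\le p_N-p\le\varphi_\Lambda$. Since $h-\beta j=(p_N-p+q)(t,0)$, it follows that
$$
|h(t)-\beta j(t)|\le\min(1,C\varepsilon e^{\Lambda t})\le C\varepsilon^{1/\Lambda}e^t. \tag{21}
$$
Moreover $V\le Cq\le C\varepsilon e^t$, so $\exp(-C\varepsilon e^t)\varphi_1$ is a subsolution for $q$. Thus $q=(1+O(\varepsilon^{1/4}))\varphi_1$ for $t\le\frac34\ell$.

For $0\le L\le\frac32\ell$, (8) and (21) now give
$$
\begin{aligned}
M_L(L/2)&=\int_0^\infty xe^{x-L}q(L/2,x)\,dx\\
&=\big(2+O(\varepsilon^{1/4})\big)\int_0^{L/2}e^{-2s}j(s)\big(L-2s+O(1)\big)\,ds=2\varepsilon IL+O(\varepsilon).
\end{aligned} \tag{22}
$$

**Step 2: two choices of $L$.** By Step 1, $q$ is admissible with $A=C\varepsilon$. Apply (13) with $L=\ell+2\log(1+T)$, using $v(t,-L)\le e^{-L}$. This gives
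$$
v(T,y)\le C\varepsilon\ell(\ell+|y|)\,\omega(T)\qquad\text{for }T>0,\quad y\ge-\min(\ell,2T). \tag{23}
$$
Put $L_\pm=\ell\pm5\log\ell$.

*Upper bound.* By (11) and (23), $M'\le C\varepsilon\ell^2\omega$. So $M$ increases by at most $O(\varepsilon)$ after time $\ell^5$. Also $M\le M_{L_+}$, and (11) gives $M_{L_+}'\le e^{-L_+}=\varepsilon\ell^{-5}$. Hence
$$
2\sqrt\pi\,\alpha_\beta\le M_{L_+}(\ell^5)+O(\varepsilon)\le M_{L_+}(L_+/2)+O(\varepsilon).
$$

*Lower bound.* For $t\ge L_-/2$ and $y\ge-L_-$, (23) gives
$$
V\le Ce^{-y}v\le Ce^{L_-}\varepsilon\ell^2\omega=C\ell^{-3}\omega .
$$
So (11) gives $M_{L_-}'\ge-C\ell^{-3}\omega M_{L_-}$. Let $t\to\infty$ with $\beta$ fixed and use Lemma 3(c):
$$
2\sqrt\pi\,\alpha_\beta\ge(1-C\ell^{-3})\,M_{L_-}(L_-/2).
$$

By (22), both bounds equal $2\varepsilon I(\ell+O(\log\ell))$. This is the formula for $\alpha_\beta$, and (3) gives the formula for $\tau_\beta$. ∎
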